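\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Zeros at elements of prime power order]{On zeros in the character table of the symmetric group at elements of prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that almost every value of an irreducible character of $S_n$ on the classes of order dividing a prime power $q$ is nonzero when $q=o(\sqrt n/\log^2n)$. This range is optimal up to logarithmic factors. For odd $q$, we also show that every irreducible character has only $O(\log n)$ zeros on products of disjoint $q$-cycles beyond those forced by the Murnaghan--Nakayama rule. The same method shows that a binary Krawtchouk polynomial of length $n$ and degree other than $n/2$ has $O(\log n)$ integer zeros.
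\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Miller~\cite{Miller} conjectured that any fixed prime divides almost all entries of the character table of $S_n$. Peluse~\cite{Peluse} proved this for primes up to $13$, and Peluse and Soundararajan~\cite{PS22,PS25} proved it for all primes and prime powers. These arguments use congruences to reduce a typical entry to entries that vanish, and they leave open how many entries vanish to begin with.

The main known source of zeros is a criterion of Stanley, recalled in Lemma~\ref{stanley}. Peluse and Soundararajan~\cite{PS26} showed that it applies to a $(2+o(1))/\log n$ proportion of the table, and Miller and Scheinerman~\cite{MS} conjecture that this is also the proportion of all zeros. The difficulty is in proving that entries are \emph{not} zero. As noted in~\cite{PS26}, even the possibility that most entries vanish has not been excluded. Morotti~\cite{Morotti} gave lower bounds for the number of nonzero values within a block. For an element $g$ of $p$-power order there is also the classical congruence $\chi(g)\equiv\chi(1)\pmod p$, but it certifies very little, since $p$ divides almost all character degrees~\cite{Macdonald}.

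In this paper, we show that the congruences behind the divisibility theorems can also be used to bound the number of zeros from above. Our first result locates the transition from nonvanishing to vanishing among elements of prime power order.

\begin{theorem}\label{thm1}
Let $q$ be a power of a prime $p$, and consider the columns of the character table of $S_n$ that belong to elements of order dividing $q$. The proportion of zeros in these columns is
\[
O\Bigg(\bigg(\frac{q\log^2 n}{\sqrt n}\bigg)^{1/2}\Bigg),
\]
with an absolute implied constant. If $p$ is fixed and $q>\sqrt n\log n$, the proportion tends to $1$ as $n\to\infty$.
\end{theorem}

When all nontrivial cycles have the same length, we can treat every row and nearly determine its zeros. Let $w_q(\lambda)$ be the number of hook lengths of $\lambda$ that are divisible by $q$. Stanley's criterion forces $\chi^\lambda$ to vanish on a product of more than $w_q(\lambda)$ disjoint $q$-cycles.

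\begin{theorem}\label{thm2}
Let $q$ be a power of a prime $p$, let $\lambda$ be any partition of $n$, and let $\chi_j$ be the value of $\chi^\lambda$ on a product of $j$ disjoint $q$-cycles.
\begin{enumerate}
\item If $p$ is odd, then $\chi_j=0$ for at most $6\log_p n$ values of $j\le w_q(\lambda)$.
\item If $p=2$, $0\le j_0\le3$, and $\chi_{j_0}\neq0$, then $\chi_j=0$ for at most $4(qj_0+1)\log_2n$ values of $j\le w_q(\lambda)$ with $j\equiv j_0\pmod 4$.
\end{enumerate}
\end{theorem}

Some hypothesis is needed in (2), because a self-conjugate $\lambda$ has $\chi_j=0$ for every odd $j$.

Even for hook shapes and $q=2$, counting these zeros is an old problem. The value of $\chi^{(n+1-k,1^k)}$ on a product of $j$ disjoint transpositions is the binary Krawtchouk polynomial
\[
K_k^n(j):=[x^k]\,(1-x)^j(1+x)^{n-j},
\]
whose integer zeros arise in coding theory and in the inversion of finite Radon transforms~\cite{DG,KL}. Every odd $j$ is a zero when $k=n/2$. For other $k$, Krasikov and Litsyn~\cite{KL} conjectured that the number of integer zeros is absolutely bounded. Their general upper bounds, the best that we know of, are linear in $n$ in the worst case. Let $s(m)$ be the largest $u\le m$ such that $2^u$ divides $\binom mu$.

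\begin{theorem}\label{thm3}
If $n\geq1$, $0\le k\le n$, and $k\ne n/2$, then $K_k^n$ has at most
\[
s(\lfloor n/2\rfloor)+s(\lfloor (n-1)/2\rfloor)\le 2\log_2n
\]
integer zeros in $[0,n]$. For each $r\geq1$, this bound is at most $2r$ for all $n$ outside a set of upper density $O(r2^{-r})$. For a set of $n$ of positive lower density, no $K_k^n$ has an integer zero in $[0,n]$.
\end{theorem}

These results fall short of the conjecture of Miller and Scheinerman. They concern only $\exp(O(\log^2n))$ columns for each $p$, and they do not show that a positive proportion of the whole table is nonzero. We describe the obstacle at the end of Section~\ref{sec2}.

Section~\ref{sec2} collects the facts that we need and outlines the method. Theorems~\ref{thm1}, \ref{thm2}, and~\ref{thm3} are then proved in Sections~\ref{sec3}, \ref{sec4}, and~\ref{sec5}, respectively.

\section{Preliminaries and setting up the arguments}\label{sec2}

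We write $v$ for the $p$-adic valuation, $|x|_p=p^{-v(x)}$, and $\Z_{(p)}$ for the ring of rationals with $v\ge0$. We put $\ff xu=x(x-1)\cdots(x-u+1)$, and $p(n)$ is the partition function. Let $\Lambda$ be the ring of symmetric functions with integer coefficients, with Schur functions $s_\lambda$ and power sums $P_k$. The value of $\chi^\lambda$ on cycle type $\mu$ is $\chi^\lambda_\mu=\langle s_\lambda,P_\mu\rangle$, and $\langle s_\lambda,F\rangle$ is an integer for every $F\in\Lambda$.

For $\lambda\vdash n$, the $t$-core of $\lambda$ has size $n-tw_t(\lambda)$. The degree of $\chi^\lambda$ is $f^\lambda=n!/H_\lambda$, where $H_\lambda$ is the product of the hook lengths, and
\begin{equation}\label{hooks}
v(H_\lambda)=\sum_{l\ge1}w_{p^l}(\lambda).
\end{equation}
See~\cite{JK} for these facts. Removing a border strip of length $jt$ lowers $w_t$ by $j$, so the Murnaghan--Nakayama rule gives the following criterion (see~\cite[Lemma~7.4]{Stanley} and~\cite{PS26}).

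\begin{lemma}[Stanley]\label{stanley}
If the parts of $\mu$ that are divisible by $t$ add up to more than $tw_t(\lambda)$, then $\chi^\lambda_\mu=0$.
\end{lemma}

We will often use that $v(u!)\le u/(p-1)$ and that, for $1\le u\le m$,
\begin{equation}\label{kummer}
v\bigg(\binom mu\bigg)\le\max_{0\le i<u}v(m-i)\le\log_pm.
\end{equation}
Indeed, in Legendre's formula each power $p^l$ contributes $0$ or $1$ to the left-hand side, and it contributes $0$ unless it divides one of the numbers $m-i$.

The next lemma is a polynomial form of Strassman's theorem, the basis of Skolem's $p$-adic method (see~\cite{Robert}).

\begin{lemma}\label{division}
Let $F=\sum_uF_u$ be a finite sum in $\Q[y]$, where $\deg F_u\le u$ and all coefficients of $F_u$ have valuation at least $\beta(u)$. If $F$ vanishes at $z$ distinct integers, then
\[
v(F(y_0))\ge\min_{u\ge z}\beta(u)\qquad\text{for every }y_0\in\Z,
\]
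where the minimum of the empty set is $\infty$.
\end{lemma}
\begin{proof}
Let $M\in\Z[y]$ be the monic polynomial of degree $z$ with the given roots, and let $Q_u$ be the quotient of $F_u$ on division by $M$. The coefficients of $Q_u$ are integer combinations of those of $F_u$, and $Q_u=0$ for $u<z$. Since $M$ divides $F$, we have $F=M\sum_{u\ge z}Q_u$.
\end{proof}

We can now describe the method. The starting point of~\cite{Peluse} is the congruence $P_p\equiv P_1^p\pmod{p\Lambda}$. If we keep the error term and expand by the binomial theorem, a character value becomes a polynomial in the numbers of cycles of each length, whose terms of high degree are highly divisible by $p$. Such a polynomial can have many zeros only if all of its values are highly divisible by $p$. A single value of small valuation therefore shows that most values are nonzero.

For Theorem~\ref{thm1} we use a value at or near the identity, which typically has valuation $O(\sqrt n\log n)$. This is too large for Theorem~\ref{thm2}. There we first divide out the forced zeros, and show that they account for essentially all of the valuation.

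The expansion works in any column. For odd $p$ and $\chi^\lambda_\mu\neq0$, it shows that $\chi^\lambda$ has at most $2v(\chi^\lambda_\mu)$ zeros on the classes obtained from $\mu$ by trading $p$-cycles for fixed points, in either direction. For fixed $p$ and typical $\mu$, there are on the order of $\sqrt n$ such classes. To treat the whole table one would thus want values of valuation $o(\sqrt n)$ on most of these lines, and we do not know how to produce them.

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

Write $q=p^b$. A class of elements of order dividing $q$ is determined by the numbers $m_i$ of its cycles of length $p^i$ for $1\le i\le b$. These classes therefore correspond to the points of
\[
\Omega:=\Big\{m\in\Z_{\ge0}^b:\sum_{i=1}^bp^im_i\le n\Big\}.
\]
We write $\chi^\lambda(m)$ for the character value. Put $r=1$ if $p$ is odd and $r=2$ if $p=2$.

We first need a version of the Schwartz--Zippel lemma that depends only on the degree modulo $p$. Its proof adapts the footprint argument from coding theory~\cite{GH}.

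\begin{lemma}\label{footprint}
Suppose that the reduction of $F\in\Z_{(p)}[y_1,\dots,y_b]$ modulo $p$ is nonzero and has total degree $D$. If $S_1,\dots,S_b$ are sets of $L$ integers, then $F$ vanishes on at most a $D/L$ proportion of $S_1\times\dots\times S_b$.
\end{lemma}
\begin{proof}
We may assume that $D<L$. Let $R$ be the quotient of $\Z_{(p)}[y_1,\dots,y_b]$ by the monic polynomials $\prod_{s\in S_i}(y_i-s)$. It is a free module, with a basis consisting of the monomials whose exponents are all less than $L$. The ring $R\otimes\Q$ is the ring of functions on the grid. So the rank of multiplication by $F$ on $R$ is the number of grid points at which $F\neq0$, and this is at least the rank modulo $p$.

Let $y^d$ be the leading monomial of $F$ modulo $p$ in the graded lexicographic order. If $0\le e_i<L-d_i$ for all $i$, then the image of $y^eF$ in $R/pR$ has leading monomial $y^{d+e}$, because the relations only replace monomials by smaller ones. These images are linearly independent. The rank is thus at least $\prod_i(L-d_i)\ge L^b(1-D/L)$.
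\end{proof}

\begin{lemma}\label{boxes}
Let $\ve\in\{0,\dots,r-1\}^b\cap\Omega$, and suppose that $\chi^\lambda(\ve)\ne0$. Let $S_1,\dots,S_b$ be sets of $L$ nonnegative integers such that $B:=\ve+r(S_1\times\dots\times S_b)$ lies in $\Omega$. Then $\chi^\lambda$ vanishes on at most a $2v(\chi^\lambda(\ve))/L$ proportion of $B$.
\end{lemma}
\begin{proof}
Since $P_{p^i}\equiv P_1^{p^i}\pmod{p\Lambda}$, there are $\theta_i\in\Lambda$ with
\[
P_{p^i}^r=P_1^{rp^i}+p^r\theta_i.
\]
For $m=\ve+ry\in\Omega$, the binomial theorem gives $\chi^\lambda(m)=F(y)$, where
\[
F(y):=\sum_{\substack{u\in\Z_{\ge0}^b\\ \ve+ru\in\Omega}}c_u\,p^{r|u|}\prod_{i=1}^b\binom{y_i}{u_i}.
\]
Here $|u|=\sum_iu_i$, and
\[
c_u:=\Big\langle s_\lambda,\ P_1^{\,n-\sum_ip^i(\ve_i+ru_i)}\prod_{i=1}^bP_{p^i}^{\ve_i}\theta_i^{u_i}\Big\rangle\in\Z.
\]
We have $v(p^{r|u|}/\prod_iu_i!)\ge(r-\frac1{p-1})|u|\ge|u|/2$. So the coefficient in $F$ of any monomial of degree $d$ has valuation at least $d/2$.

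Let $V_0$ be the least valuation of a coefficient of $F$. Then $V_0\le v(F(0))=v(\chi^\lambda(\ve))$, and the reduction of $p^{-V_0}F$ modulo $p$ is nonzero and has degree at most $2V_0$. Now apply Lemma~\ref{footprint}.
\end{proof}

The next two lemmas show that $\chi^\lambda(\ve)$ usually has small valuation. The proof of the first is similar to that of~\cite[Proposition~1]{PS26}.

\begin{lemma}\label{degrees}
For all but $O(p(n)/n)$ partitions $\lambda$ of $n$, we have $v(f^\lambda)=O(\sqrt n\log n)$ for every prime $p$.
\end{lemma}
\begin{proof}
Let $\gamma_t(\lambda)$ be the size of the $t$-core of $\lambda$. By~\eqref{hooks},
\[
v(f^\lambda)=\sum_{l\ge1}\big(\lfloor n/p^l\rfloor-w_{p^l}(\lambda)\big)\le\sum_{p^l\le n}\frac{\gamma_{p^l}(\lambda)}{p^l}.
\]
It therefore suffices to show, for each $t\le n$, that $\gamma_t(\lambda)=O(\sqrt n(t+\log n))$ with $O(p(n)/n^2)$ exceptions.

Put $\mathcal P(x)=\sum_np(n)x^n$ and $C_t(x)=\mathcal P(x)/\mathcal P(x^t)^t$. The decomposition of a partition into its $t$-core and $t$-quotient gives
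\[
\sum_\lambda x^{|\lambda|}y^{\gamma_t(\lambda)}=\mathcal P(x)\frac{C_t(xy)}{C_t(x)}.
\]
Let $\phi(\xi)=-\frac{d}{d\xi}\log\mathcal P(e^{-\xi})=\sum_{k\ge1}k/(e^{k\xi}-1)$. Then $\xi^2\phi(\xi)$ is a Riemann sum with mesh $\xi$ for the decreasing function $x/(e^x-1)$, so
\[
\frac{\pi^2}6-\xi\le\xi^2\phi(\xi)\le\frac{\pi^2}6.
\]
It follows that $-\frac d{d\xi}\log C_t(e^{-\xi})=\phi(\xi)-t^2\phi(t\xi)\le t/\xi$. With $\sigma=\pi/\sqrt{6n}$, we deduce that $C_t(e^{-\sigma/2})\le2^tC_t(e^{-\sigma})$. We also get $e^{\sigma n}\mathcal P(e^{-\sigma})\le e^{\pi\sqrt{2n/3}}$, which is $O(np(n))$ by the Hardy--Ramanujan formula.

Taking $x=e^{-\sigma}$ and $y=e^{\sigma/2}$ shows that $O(np(n)2^te^{-\sigma M/2})$ partitions of $n$ have $\gamma_t(\lambda)\ge M$. Choose $M=2(t+3\log n)/\sigma$.
\end{proof}

\begin{lemma}\label{near}
Let $p=2$, let $\nu$ be a partition of $k$ into even parts with $1\le k\le\sqrt n$, and let $\mu=\nu\cup1^{n-k}$. For all but an $O((k/\sqrt n)^{1/2})$ proportion of the partitions $\lambda$ of $n$, we have $\chi^\lambda_\mu\ne0$ and $v(\chi^\lambda_\mu)\le v(f^\lambda)+k\log_2n$.
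\end{lemma}
\begin{proof}
The number $\mathrm{Ch}_\nu(\lambda):=\ff nk\chi^\lambda_\mu/f^\lambda$ is an integer multiple of a central character value, and so is an integer. Its absolute value is at most $n^k$. This gives the bound on the valuation whenever $\chi^\lambda_\mu\ne0$.

By a theorem of Kerov and Olshanski~\cite{KO}, $\mathrm{Ch}_\nu(\lambda)$ is a polynomial of degree $k$ in the parts of $\lambda$, with top homogeneous component $P_\nu(\lambda_1,\lambda_2,\dots)$. Group the partitions of $n$ according to $(\lambda_3,\lambda_4,\dots)$. Within a group, $\lambda_1+\lambda_2$ is constant. Since the parts of $\nu$ are even, $\mathrm{Ch}_\nu$ restricts to a polynomial in $\lambda_2$ of degree $k$ whose leading coefficient is a power of $2$. Each group thus contains at most $k$ zeros.

The group of $\lambda$ has at least $(\lambda_1-\lambda_2)/2$ members. For $1\le T\le n/2$, the proportion of $\lambda$ with $\lambda_1-\lambda_2<T$ is $1-p(n-T)/p(n)=O(T/\sqrt n)$, again by the Hardy--Ramanujan formula. The proportion of zeros is therefore $O(T/\sqrt n+k/T)$. Take $T=\lceil(k\sqrt n)^{1/2}\rceil$.
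\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For the upper bound, we may assume that $n$ is large and $q\log^2n\le\sqrt n$. Each $\ve\in\{0,\dots,r-1\}^b$ describes a permutation that moves fewer than $2q$ points. By Lemmas~\ref{degrees} and~\ref{near}, there is a $V\asymp\sqrt n\log n$ such that, for each $\ve$, all but an $O((q/\sqrt n)^{1/2})$ proportion of $\lambda$ satisfy $v(\chi^\lambda(\ve))\le V$.

Tile $\Z_{\ge0}^b$ by cubes of side $rL$. A cube contained in $\Omega$ is a union of $r^b$ sets $B$ as in Lemma~\ref{boxes}, one for each $\ve$. On average over $\lambda$, the proportion of zeros in such a cube is therefore at most $2V/L+O((q/\sqrt n)^{1/2})$.

The points of $\Omega$ in the remaining cubes satisfy $\sum_ip^im_i>n-4Lq$. By comparison with volumes, the number of $m\in\Z_{\geq0}^b$ with $\sum_ip^im_i\le x$ lies between $x^b/K$ and $(x+2q)^b/K$, where $K=b!\prod_ip^i$. So these points make up an $O(bLq/n)$ proportion of $\Omega$. Taking $L=\lceil(Vn/bq)^{1/2}\rceil$ and using $b\le\log_2n$ gives the stated bound.

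Now fix $p$, and suppose that $q>H:=\sqrt n\log n$. Erd\H os and Lehner~\cite{EL} showed that the first row of almost every $\lambda$, and hence also its first column, has length $(\frac{\sqrt6}{2\pi}+o(1))H$. So almost every $\lambda$ has all of its hook lengths below $H$. By Lemma~\ref{stanley}, it remains to show that almost every class in $\Omega$ has a cycle longer than $H$.

Let $q'$ be the least power of $p$ exceeding $H$, and let $a=\log_pq'$. In a class with no cycle longer than $H$, the cycles of one of the $a$ possible lengths cover at least $n/a$ points. We can merge some of them into $j$ cycles of length $q'$, for any $1\le j\le n/(aq')$. Each class obtained in this way arises at most $a$ times. Since $n/(a^2q')\to\infty$, the classes with no long cycle form a vanishing proportion of $\Omega$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

Write $q=p^b$, $w=w_q(\lambda)$, and $\gamma=1-1/p$. Let $C_j$ be the class of products of $j$ disjoint $q$-cycles, and let $\omega_j=|C_j|\chi_j/f^\lambda$ be the central character value, which is an integer. Specializing $P_1=1$, $P_q=t$, and all other $P_k=0$ turns $H_\lambda s_\lambda$ into
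\[
G(t):=\sum_{j=0}^w\omega_jt^j.
\]
For $q=2$ this is essentially a Wronskian of Hermite polynomials~\cite{BDS}.

The following lemma says that all the roots of $G$ are $p$-adically close to a single point. For the trivial character and $q=p$, it recovers a known estimate for the power of $p$ dividing the number of solutions of $g^p=1$ in $S_n$. The use of the Artin--Hasse exponential comes from that problem; see~\cite{IOTY}.

\begin{lemma}\label{cluster}
There is a nonzero rational number $\tau$ with $v(\tau)\le0$ such that
\[
G(t)=\sum_{u=0}^wc_u\Big(1-\frac t\tau\Big)^{w-u}\qquad\text{with}\qquad v(c_u)\ge\gamma u.
\]
\end{lemma}
\begin{proof}
The Artin--Hasse series $A(z)=\exp(\sum_{l\ge0}z^{p^l}/p^l)$ has coefficients in $\Z_{(p)}$ (see~\cite{Robert}). Take indeterminates $a_0,a_1,\dots$, and specialize the complete symmetric functions by
\[
\sum_{k\ge0}h_kz^k=\prod_{i\ge0}A(a_iz^{p^i}).
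\]
By the Jacobi--Trudi identity, $s_\lambda$ becomes a polynomial in the $a_i$ with coefficients in $\Z_{(p)}$. Taking logarithms shows that
\begin{equation}\label{ghost}
P_{p^l}=\sum_{i=0}^lp^ia_i^{p^{l-i}},
\end{equation}
and that the other power sums vanish.

For a monomial $\prod_ia_i^{d_i}$ and $l\geq 1$, put $D_l=\sum_{i\ge l}p^{i-l}d_i$. The monomials of $P_{p^k}$ have $D_l\le p^{k-l}$ if $k\ge l$, and $D_l=0$ if $k<l$. Expanding $s_\lambda$ in power sums and applying Lemma~\ref{stanley}, we see that every monomial of $s_\lambda$ satisfies
\begin{equation}\label{Dl}
D_l\le w_{p^l}(\lambda)\qquad\text{for all }l\ge1.
\end{equation}

We now solve~\eqref{ghost} with $P_1=1$, $P_q=t$, and all other $P_{p^l}=0$. Then $a_0=1$, and
\begin{equation}\label{solve}
a_l=-\sum_{i<l}p^{i-l}a_i^{p^{l-i}}\qquad\text{for }l\ne0,b.
\end{equation}
In particular, $a_0,\dots,a_{b-1}$ are rational numbers, and $a_b=(t-\tau)/p^b$ with $\tau:=\sum_{i<b}p^ia_i^{p^{b-i}}$.

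Put $g_l=(p^l-1)/(p-1)$. For $i<l$ and $k=l-i$, we have
\begin{equation}\label{gl}
k+p^kg_i=g_l-(g_k-k),\qquad g_k-k=\sum_{e<k}(p^e-1)\ge p^{k-1}-1.
\end{equation}
Note that $g_k-k$ is zero for $k=1$ and positive for $k\ge2$. By induction on $l\le b$, the term $i=l-1$ is thus strictly the largest term of $\sum_{i<l}p^{i-l}a_i^{p^{l-i}}$ in $p$-adic absolute value. This gives $|a_l|_p=p^{g_l}$ for $l<b$ and $|\tau/p^b|_p=p^{g_b}$. In particular, $\tau\ne0$ and $v(\tau)=b-g_b\le0$.

Substitute $t=\tau(1-x)$, and equip $\Q[x]$ with the multiplicative ultrametric norm
\[
\Big\|\sum_ke_kx^k\Big\|:=\max_k|e_k|_p\,p^{-\gamma k}.
\]
We claim that
\begin{equation}\label{al}
\|a_l\|\le p^{\,g_l-\gamma p^{l-b}}\qquad\text{for all }l\ge b.
\end{equation}
For $l=b$ this holds because $a_b=-\tau x/p^b$. For $l>b$ we use~\eqref{solve} and induction. By~\eqref{gl}, the terms with $i\ge b$ obey the bound. A term with $i<b$ has norm $p^{g_l-(g_k-k)}$ with $k=l-i\ge l-b+1$. It obeys the bound as well, since
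\[
g_k-k\ge p^{l-b}-1\ge\gamma p^{l-b}.
\]
This proves~\eqref{al}.

Since $\sum_id_ig_i=\sum_{l\ge1}D_l$, the norm of any monomial of $s_\lambda$ is at most $p$ raised to the power
\[
\sum_{l\ge1}D_l-\gamma D_b\le\sum_{l\ge1}w_{p^l}(\lambda)-\gamma w.
\]
Here we used~\eqref{Dl} and $\gamma<1$. Together with~\eqref{hooks}, this gives $\|G(\tau(1-x))\|\le p^{-\gamma w}$. As $G$ has degree at most $w$, we may write $G(\tau(1-x))=\sum_{u=0}^wc_ux^{w-u}$. Then $|c_u|_p\,p^{-\gamma(w-u)}\le p^{-\gamma w}$, which is the assertion of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Compare coefficients of $t^j$ in Lemma~\ref{cluster}, and use the identity $\binom{w-u}j/\binom wj=\binom{w-j}u/\binom wu$. For $0\le j\le w$, we get
\begin{equation}\label{U}
\frac{(-\tau)^j\omega_j}{\binom wj}=U(j):=\sum_{u=0}^w\frac{c_u}{\binom wu}\binom{w-j}u.
\end{equation}
In this range, $\chi_j=0$ if and only if $U(j)=0$. Also $U(0)=1$.

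Suppose that $p$ is odd. The $u$th term of $U$ is a polynomial in $j$ of degree at most $u$. By Lemma~\ref{cluster} and~\eqref{kummer}, its coefficients have valuation at least
\[
\Big(1-\frac1p-\frac1{p-1}\Big)u-\log_pn\ge\frac u6-\log_pn.
\]
If $U$ has $z$ integer zeros, then Lemma~\ref{division} gives $0=v(U(0))\ge z/6-\log_pn$. This proves~(1).

Now let $p=2$. Since $\chi_{j_0}\neq0$, we have $j_0\le w$. Put $j=j_0+4y$. Among $u$ consecutive integers, at least $\lfloor u/2\rfloor$ are even and at least $\lfloor u/4\rfloor$ are multiples of $4$. So the polynomial $\ff{(w-j_0-4y)}u$ in $y$ is divisible by $2^{\lfloor u/2\rfloor+\lfloor u/4\rfloor}$. The coefficients of $\binom{w-j_0-4y}u$ therefore have valuation at least
\[
-\sum_{l\ge3}\lfloor u/2^l\rfloor\ge-u/4,
\]
and those of the $u$th term of $U(j_0+4y)$ have valuation at least $u/4-\log_2n$.

On the other hand, $\omega_{j_0}$ is a nonzero integer of absolute value at most $|C_{j_0}|\le n^{qj_0}$. Since $v(\tau)\le0$, it follows from~\eqref{U} that $v(U(j_0))\le qj_0\log_2n$. If there are $z$ zeros in the residue class, then Lemma~\ref{division} gives $qj_0\log_2n\ge z/4-\log_2n$. This proves~(2).
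\end{proof}

\section{Proof of Theorem~\ref{thm3}}\label{sec5}

Take $p=2$ in this section. For hook shapes the expansion is explicit, which gives a sharper bound than Theorem~\ref{thm2}.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Fix $\delta\in\{0,1\}$, and put $m=\lfloor(n-\delta)/2\rfloor$. Since $(1-x)^2=(1+x)^2-4x$, we have for $0\le y\le m$ that
\[
K_k^n(\delta+2y)=\sum_{u=0}^m(-4)^u\binom yu\kappa_u,\qquad\kappa_u:=[x^{k-u}]\,(1-x)^\delta(1+x)^{n-\delta-2u}.
\]
Here $\kappa_u=\binom{n-2u}{k-u}$ if $\delta=0$, and $\kappa_u=\binom{n-2u}{k-u}\frac{n-2k}{n-2u}$ if $\delta=1$. In both cases $\kappa_0\ne0$, because $k\ne n/2$, and
\[
\frac{\kappa_u}{\kappa_0}=\frac{\ff ku\,\ff{(n-k)}u}{\ff{(n-\delta)}{2u}}.
\]
The even factors of the denominator are $2m,2m-2,\dots,2(m-u+1)$, so its valuation is $u+v(\ff mu)$. The coefficient of $\ff yu$ in our expansion of $K_k^n(\delta+2y)/\kappa_0$ thus has valuation
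\[
u+v\bigg(\binom ku\binom{n-k}u\bigg)-v\bigg(\binom mu\bigg)\ge u-v\bigg(\binom mu\bigg).
\]
This polynomial equals $1$ at $y=0$. If it has $z$ integer zeros, then Lemma~\ref{division} produces a $u$ with $z\le u\le m$ and $v(\binom mu)\ge u$. Hence $z\le s(m)$. Adding the bounds for $\delta=0$ and $\delta=1$ and using~\eqref{kummer} proves the first assertion.

If $1\le u\le m$ and $2^u$ divides $\binom mu$, then by~\eqref{kummer} one of $m,m-1,\dots,m-u+1$ is a positive multiple of $2^u$. This happens for at most $u2^{-u}X$ integers $m\le X$. So the set of $m$ with $s(m)>r$ has upper density at most
\[
\sum_{u>r}u2^{-u}=(r+2)2^{-r},
\]
which gives the second assertion.

Finally, if $m\equiv7\pmod8$, then $\binom mu$ is odd for all $u\le7$. For such $m$, either $s(m)=0$ or $s(m)>7$. The set of $m$ with $s(m)=0$ therefore has lower density at least $\frac18-\frac9{128}>0$. For $m$ in this set and $n=2m+1$, no $K_k^n$ has an integer zero in $[0,n]$.
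\end{proof}

\begin{thebibliography}{99}

\bibitem{BDS} N. Bonneux, C. Dunning, and M. Stevens, \emph{Coefficients of Wronskian Hermite polynomials}, Stud. Appl. Math. \textbf{144} (2020).

\bibitem{DG} P. Diaconis and R. L. Graham, \emph{The Radon transform on $\Z_2^k$}, Pacific J. Math. \textbf{118} (1985).

\bibitem{EL} P. Erd\H os and J. Lehner, \emph{The distribution of the number of summands in the partitions of a positive integer}, Duke Math. J. \textbf{8} (1941).

\bibitem{GH} O. Geil and T. H\o holdt, \emph{Footprints or generalized Bezout's theorem}, IEEE Trans. Inform. Theory \textbf{46} (2000).

\bibitem{IOTY} H. Ishihara, H. Ochiai, Y. Takegahara, and T. Yoshida, \emph{$p$-divisibility of the number of solutions of $x^p=1$ in a symmetric group}, Ann. Comb. \textbf{5} (2001).

\bibitem{JK} G. James and A. Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

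\bibitem{KO} S. Kerov and G. Olshanski, \emph{Polynomial functions on the set of Young diagrams}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{319} (1994).

\bibitem{KL} I. Krasikov and S. Litsyn, \emph{On integral zeros of Krawtchouk polynomials}, J. Combin. Theory Ser. A \textbf{74} (1996).

\bibitem{Macdonald} I. G. Macdonald, \emph{On the degrees of the irreducible representations of symmetric groups}, Bull. London Math. Soc. \textbf{3} (1971).

\bibitem{Miller} A. R. Miller, \emph{On parity and characters of symmetric groups}, J. Combin. Theory Ser. A \textbf{162} (2019).

\bibitem{MS} A. R. Miller and D. Scheinerman, \emph{Large-scale Monte Carlo simulations for zeros in character tables of symmetric groups}, Math. Comp. \textbf{94} (2025).

\bibitem{Morotti} L. Morotti, \emph{On the number of non-zero character values in generalized blocks of symmetric groups}, arXiv:1605.03807.

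\bibitem{Peluse} S. Peluse, \emph{On even entries in the character table of the symmetric group}, arXiv preprint, July 2020.

\bibitem{PS22} S. Peluse and K. Soundararajan, \emph{Almost all entries in the character table of the symmetric group are multiples of any given prime}, J. Reine Angew. Math. \textbf{786} (2022).

\bibitem{PS25} S. Peluse and K. Soundararajan, \emph{Divisibility of character values of the symmetric group by prime powers}, Algebra Number Theory \textbf{19} (2025).

\bibitem{PS26} S. Peluse and K. Soundararajan, \emph{Zeros in the character table of the symmetric group}, arXiv:2603.28510.

\bibitem{Robert} A. M. Robert, \emph{A course in $p$-adic analysis}, Springer, 2000.

\bibitem{Stanley} R. P. Stanley, \emph{The stable behavior of some characters of $\mathrm{SL}(n,\mathbb C)$}, Linear and Multilinear Algebra \textbf{16} (1984).

\end{thebibliography}

\end{document}
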